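# Exact noise scalings for in–out intermittency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scalings of in–out intermittency under additive noise have so far been obtained from a drift-diffusion model. We derive them from the dynamics itself. For a non-empty open set of smooth torus maps with an invariant circle $y=0$, we prove that the in–out attractor carries a natural ergodic measure that is stable under noise. With transverse noise of amplitude $\sigma$, the stationary density is comparable to $(|y|+\sigma)^{\kappa-1}$, where $\kappa$ is the zero of a pressure function on the chaotic saddle. For generic maps in this set we find the exact crossover from the noise plateau to the power law, and show that the mean crossing time is asymptotic to a constant times $\sigma^{-\kappa}$. Corresponding laws hold for the linearised dynamics with a sink of any strength. We give open sets of maps for which the drift-diffusion exponent is wrong by an arbitrarily large factor, and maps whose statistics barely change when tangential noise destroys the basin of the sink.

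## I. Introduction

Symmetry often forces a system to leave a subspace $M_I$ invariant. An attractor that touches $M_I$ without lying in it then produces long laminar phases separated by bursts. In on–off intermittency [1], one chaotic attractor within $M_I$ governs both the approach and the departure. In in–out intermittency [2] these roles are divided. Trajectories approach along a chaotic saddle $A^i$ and leave along a set $A^o$, typically a periodic orbit, that attracts within $M_I$.

Ashwin, Covas and Tavakol [3] studied the effect of noise on this behaviour, building on models of noisy on–off intermittency [4,5] (see also [6]). In their 'in' phase the logarithm of the distance $|y|$ from $M_I$ has drift $\lambda$ and variance $\beta^2$ per unit time, and it leaks at rate $\epsilon$ into an 'out' phase. For transverse noise of amplitude $\sigma$ they obtained the approximate density $(\sigma^2+\beta^2y^2)^{-(1+\mu)/2}$ and a mean crossing time growing like $\sigma^{\mu}$. Here $\mu$ is the negative root of

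$$\tfrac12\beta^2\mu^2+\lambda\mu-\epsilon=0. \tag{1}$$

They also predicted a transition when tangential noise destroys the basin of $A^o$. The model was compared with simulations of a map rather than derived from one, and the existence of a natural measure was left as an assumption.

In related problems such exponents are known to come from a full moment generating function. This goes back to Kesten and Goldie [7] for random recursions, and to Pikovsky and Grassberger [8] for coupled maps. For noise-free skew products, Keller [9] proved a logarithmic tail law whose exponent is the zero of a pressure, and noted its relation to the diffusion approximation; see also [10]. Skew products, however, cannot show in–out intermittency distinct from on–off [2]. There are rigorous results for diffusions near invariant sets [11,12]. Stochastically stable absolutely continuous measures are also known for non-uniformly expanding maps with saddles [13,14], without a description of the density near an invariant subspace. We know of no derivation of the noise scalings of in–out intermittency for a smooth map.

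Our aim is to give one. For an open set of maps with no skew product structure we prove that a natural measure exists. For generic maps in the set we then show that the stationary density satisfies

$$\rho(x,y)\sim\varphi(x)\,\mathbb E_x\!\left[C_\pm\,|y-\sigma Z|^{\kappa-1}\right]\qquad\text{as }|y|+\sigma\to0. \tag{2}$$

The exponent $\kappa$, the function $\varphi$ and the random variable $Z$ are determined by the linearisation along $M_I$ and the noise law. The sign is that of $y-\sigma Z$, and the bursts enter only through the two constants $C_\pm$. This formula contains the noise-free power law, the plateau and the crossover between them, and it yields the mean crossing time.

The paper is organised as follows. Section II sets up the model. Section III solves the linearised problem (Theorem 1). Section IV treats the nonlinear map (Theorems 2 and 3). Section V constructs examples and compares them with the predictions of [3], and Section VI discusses the results and their limits.

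## II. Modelling in–out intermittency

### A. The dynamical model

Let $\mathcal M$ be the set of $C^2$ local diffeomorphisms $f=(f_1,f_2)$ of the torus $(\mathbb R/\mathbb Z)^2$ that map the circle $M_I=\{y=0\}$ to itself and preserve its two sides. We give it the $C^2$ topology. Write $q=(x,y)$ with $|y|\le1/2$, and put

$$h(x)=f_1(x,0),\qquad g(x)=\partial_yf_2(x,0)>0.$$

The noisy system is

$$q_{n+1}=f(q_n)+(\zeta\xi'_n,\ \sigma\xi_n),\qquad \zeta,\sigma\ge0. \tag{3}$$

Here $(\xi_n)$ and $(\xi_n')$ are independent i.i.d. sequences in $[-1,1]$, and $\xi_n$ has a density of bounded variation. Uniform noise is allowed.

Let $P$ be the operator that evolves densities under (3), and set

$$\ell=\ell(y)=|y|+\sigma.$$

Constants $C$ do not depend on the point or on the noise amplitudes, and $\asymp$ means equality up to such constants. When $\sigma=0$, pointwise statements refer to $y\ne0$.

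#### 1. The 'in' and 'out' phases

**(H1)** The map $h$ has an attracting periodic orbit $A^o$ on which the mean $c$ of $\ln g$ is positive. The complement $A^i$ of its basin is a Cantor set on which $h$ is uniformly expanding and topologically mixing. The pressure $\Lambda(s)$ of $-\ln|h'|-s\ln g$ on $A^i$ satisfies $\Lambda(1)>0$.

The function $\Lambda$ is analytic and convex, and $-\Lambda(0)>0$ is the escape rate from $A^i$. There is therefore exactly one $\kappa\in(0,1)$ with

$$\Lambda(\kappa)=0, \tag{4}$$

and $\Lambda'(\kappa)>0$. The equilibrium state at $s=\kappa$ has transverse Lyapunov exponent $-\Lambda'(\kappa)<0$, so it is a transversely attracting measure on the saddle.

For exact asymptotics we also need a condition that holds generically.

**(H2)** The sums of $\ln g$ over the periodic orbits in $A^i$ do not all lie in one lattice $a\mathbb Z$.

#### 2. The bursts

**(H3)** The forward images of any non-empty open set cover the torus.

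Measure tangent vectors at $q\notin M_I$ by $\max(|v_1|,|v_2|/|y|)$, as is natural for the variable $\ln|y|$. Let $\Delta_n(q')$ be the norm of $Df^n(q')^{-1}$ in this metric, and put

$$\Theta_n=\sup_{q\notin M_I}\ \sum_{f^n(q')=q}\Big(\frac{|y|}{|y'|}\Big)^{1-p}\frac{\Delta_n(q')}{|\det Df^n(q')|}. \tag{5}$$

**(H4)** $\Theta_n<1$ for some $n\ge1$ and some $p\in(0,1)$.

This asks for expansion on average over backward orbits. We verify it directly for the examples in Section V.

For small $|y|$ the preimages of $q$ are of two kinds. There is a *near* preimage $(x'+O(y),\,y/g(x')+O(y^2))$ for each $x'\in h^{-1}(x)$. The others are *far* preimages, which stay a fixed distance from $M_I$. Under (H3) far preimages exist, since otherwise $f^{-1}M_I=M_I$.

Both $f_2$ and $\partial_xf_2$ vanish on $M_I$. Hence the one-step quantities

$$\frac{|f_2(q')|}{|y'|},\qquad \begin{pmatrix}1&0\\0&|y'|^{-1}\end{pmatrix}Df(q')^{-1}\begin{pmatrix}1&0\\0&|f_2(q')|\end{pmatrix} \tag{6}$$

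extend continuously to the closed cylinder obtained by cutting the torus along $M_I$, and they depend continuously on $f\in\mathcal M$. It follows that $\Theta_1<\infty$ and that (H4) is an open condition. Since $\Theta_n$ is submultiplicative, (H4) makes it decay exponentially.

Letting $y\to0$ along the near branches gives

$$\sum_{h^n(x')=x}\frac{\max\big(1,|(h^n)'(x')|^{-1}\big)}{|(h^n)'(x')|\,\big[g(x')\cdots g(h^{n-1}x')\big]^{p}}\le\Theta_n. \tag{7}$$

Together with (H1), this implies $p<\kappa$. It also implies $2|\eta|<pc$, where $\eta$ is the tangential Lyapunov exponent of $A^o$.

### B. Transfer operators on the invariant subspace

Here and in Section III only $h$ and $g$ matter. We allow $g$ to be any positive $C^1$ function, and $h$ to be any $C^2$ map of a circle or compact interval, provided (H1) holds and all critical points and end points lie in the basin of $A^o$.

Choose a neighbourhood $X$ of $A^i$ with $h^{-1}X\subset X$. We take it to be a finite union of closed intervals, each meeting $A^i$, and small enough to avoid the critical points, the end points and their images. Orbits outside $X$ converge uniformly to $A^o$, so

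$$g(x)\cdots g(h^{n-1}x)\ge C^{-1}e^{cn/2}\qquad\text{whenever }h(x)\notin X. \tag{8}$$

Define

$$L_su(x)=\sum_{h(x')=x}\frac{u(x')}{|h'(x')|\,g(x')^{s}}.$$

We use the Ruelle–Perron–Frobenius theorem [15] for $L_s$ on $C^1(X)$ in the following form.

- For real $s$, the number $e^{\Lambda(s)}$ is a simple isolated eigenvalue, and the rest of the spectrum has smaller modulus. There is a positive eigenfunction $\varphi_s$, and a positive eigenmeasure with support $A^i$.
- For $s=\kappa+it$, the essential spectral radius is less than $1$. The number $1$ can be an eigenvalue only if $t$ times every periodic sum of $\ln g$ on $A^i$ lies in $2\pi\mathbb Z$.

Write $\varphi=\varphi_\kappa$, and let $\omega$ be the eigenmeasure at $\kappa$, normalised by $\int\varphi\,d\omega=1$.

We work over a set $Y$ in one of two settings. In general $Y=X$, and $p$ is any number in $(0,\kappa)$. For a map in $\mathcal M$ satisfying (H1) and (H4), $Y$ is the whole circle and $p$ is as in (H4). In both settings there is a $\theta<1$ with

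$$L_p^n1\le C\theta^n\quad\text{on }Y. \tag{9}$$

In the second setting the eigenfunctions must be extended from $X$. By (8) and (9),

$$|L_s^nu|\le C\theta^n\sup|u|\qquad\text{if }u|_X=0\text{ and }\operatorname{Re}s\ge p. \tag{10}$$

For $s=\kappa$ and $s=1$, apply $(e^{-\Lambda(s)}L_s)^n$ to a positive continuous extension of $\varphi_s$. By (10) the iterates converge uniformly to the unique eigenfunction extending $\varphi_s$. It is positive, because every point has a preimage of some order in $X$. Indeed, $h^n$ has at least $2^n$ branches, while its multiplicity outside $X$ is bounded.

### C. Contrast with the drift-diffusion model

The parameters of [3] are the escape rate from $A^i$ and the mean and variance, per unit time, of the growth of $\ln|y|$ on surviving orbits. In terms of the pressure,

$$\Lambda(s)=-\epsilon-\lambda s+\tfrac12\beta^2s^2+O(s^3). \tag{11}$$

Comparison with (1) shows that $|\mu|$ is the positive zero of the quadratic Taylor polynomial of $\Lambda$. The true exponent will be the zero $\kappa$ of $\Lambda$ itself.

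## III. A linear model with additive noise

Consider

$$x_{n+1}=h(x_n),\qquad y_{n+1}=g(x_n)y_n+\sigma\xi_n,$$

with $y\in\mathbb R$ and $\sigma\le1$. Let $T_\sigma$ evolve densities on $Y\times\mathbb R$. If trajectories are reinjected at a steady rate with density $b$, the steady state is

$$G_\sigma b=\sum_{n\ge0}T_\sigma^nb.$$

### A. The scaling function

Along a backward orbit $x=x_0,x_1,\dots$ of $h$, put $\Pi_0=1$, $\Pi_k=g(x_1)\cdots g(x_k)$ and $Z_n=\sum_{k<n}\Pi_k\xi_k$. Then

$$T_\sigma^nu(x,y)=\sum_{h^n(x_n)=x}\frac{\mathbb E\,u\big(x_n,(y-\sigma Z_n)/\Pi_n\big)}{|(h^n)'(x_n)|\,\Pi_n}. \tag{12}$$

**Lemma 1.** *Let $0<s<1$. Let $a_0=1,a_1,\dots$ be a finite or summable positive sequence with sum $S$ and maximum $a$. Then*

$$\mathbb E\Big|y-\sigma\sum_k a_k\xi_k\Big|^{s-1}\le C_s\,\frac Sa\,\ell^{s-1}.$$

*Proof.* If $|y|\ge2\sigma S$, the modulus is at least $\ell/3$. Otherwise $\ell\le3\sigma S$, and the random sum $\sigma\sum a_k\xi_k$ has density at most $C/(\sigma a)$. Splitting according to whether the modulus exceeds $\ell$ bounds the expectation by $\ell^{s-1}+C\ell^s/(s\sigma a)$. ∎

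For $n$ terms we have $S/a\le n$. So (9) and (12) give

$$T_\sigma^n|y|^{p-1}\le Cn\theta^n\ell^{p-1}\qquad(n\ge1). \tag{13}$$

In particular $G_\sigma|y|^{p-1}\le C|y|^{p-1}$ and $G_\sigma\ell^{p-1}\le C\ell^{p-1}$.

Now make the backward orbit a Markov chain, independent of the noise, that steps from $x$ to a preimage $x'$ with probability

$$\frac{\varphi(x')}{|h'(x')|\,g(x')^\kappa\,\varphi(x)}.$$

Write $\mathbb E_x$ for expectation over the chain and the noise. By (9),

$$\mathbb E_x\Pi_k^{\kappa-p}=L_p^k\varphi(x)/\varphi(x)\le C\theta^k.$$

Hence $\sum_k\Pi_k$ has a moment of order $\kappa-p$ that is bounded uniformly in $x$, and

$$Z=\sum_{k\ge0}\Pi_k\xi_k$$

converges almost surely. Tilted series of this kind appear in [16] in a formula for Kesten's constant.

Given constants $C_\pm$, let $\Psi(y)=C_\pm|y|^{\kappa-1}$ for $\pm y>0$, and define

$$W_\sigma(x,y)=\varphi(x)\,\mathbb E_x\Psi(y-\sigma Z). \tag{14}$$

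The Markov property gives $T_\sigma W_\sigma=W_\sigma$, and (12) gives $T_\sigma^n(\varphi\Psi)=\varphi\,\mathbb E_x\Psi(y-\sigma Z_n)$.

For $a_k=\Pi_k$ we have $S/a\le\sum_k\min(1,\Pi_k)\le\sum_k\Pi_k^{\kappa-p}$, which has bounded mean. Lemma 1 therefore yields

$$T_\sigma^n|y|^{\kappa-1}\le C\ell^{\kappa-1}\quad(n\ge1),\qquad |W_\sigma|\le C\ell^{\kappa-1}. \tag{15}$$

The same lemma with $s<\kappa$ gives uniform integrability, so $T_\sigma^n(\varphi\Psi)\to W_\sigma$. If both $C_\pm$ are positive, then $W_\sigma\asymp\ell^{\kappa-1}$, because $|Z|$ is below a fixed bound with probability at least $1/2$. We write $W^*_\sigma$ for the case $C_\pm=1$.

We compare densities with $W_\sigma^*$, in the manner of [11]. Put $\gamma=2+2/\min g$.

**Lemma 2.** *Let $\delta>0$ and $\sigma\le\delta$. Suppose that $v\le T_\sigma v$ and $v\le C|y|^{p-1}$ for $|y|\le\delta$, and that $v\le0$ for $\delta<|y|\le\gamma\delta$. Then $v\le0$ for $|y|\le\delta$.*

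*Proof.* The function $v^+=\max(v,0)\,\mathbf 1_{|y|\le\delta}$ satisfies $v^+\le T_\sigma v^+$. Iterate and use (13). ∎

Let $u=G_\sigma\mathbf 1_{|y|\le1}$. By (13), $u\le C\ell^{p-1}$, which is at most $C\ell^{\kappa-1}$ for $|y|\ge1$. Consider

$$v=u+A_1\varphi_1-A_2W^*_\sigma.$$

Since $T_\sigma\varphi_1=e^{\Lambda(1)}\varphi_1$ and $\Lambda(1)>0$, we have $v\le T_\sigma v$ for large $A_1$. For large $A_2$ we then have $v\le0$ on $1<|y|\le\gamma$. Lemma 2 now gives, for every bounded $b$ supported in $|y|\le1$,

$$|G_\sigma b|\le C\,\ell^{\kappa-1}\sup|b|. \tag{16}$$

The rest of the linear theory sharpens this bound.

**Proposition 1.** *Assume (H2), and let $b$ be continuous and supported in $|y|\le1$. Then*

$$G_\sigma b=W_\sigma+o(\ell^{\kappa-1})\qquad\text{as }\ell\to0,$$

*uniformly on $Y$, where*

$$C_\pm=\frac1{\Lambda'(\kappa)}\int\!\!\int_0^\infty y^{-\kappa}\,b(x,\pm y)\,dy\,d\omega(x). \tag{17}$$

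By (16) and uniform approximation, it suffices to prove this for $b\in C^1$. We do so in the next two subsections.

### B. The steady state without noise

We follow the transform approach to renewal theorems [17]. Let $u_0=G_0b$. Since $y\partial_y$ commutes with $T_0$, (16) gives

$$|u_0|+|y\partial_yu_0|\le C|y|^{\kappa-1}. \tag{18}$$

Also $|u_0|\le C|y|^{p-1}$. Hence

$$\hat u(s)=\int_0^\infty y^{-s}u_0(\cdot,y)\,dy$$

converges in $C(Y)$ for $p<\operatorname{Re}s<\kappa$. It satisfies $(1-L_s)\hat u=\hat b$, where $\hat b$ is analytic in $C^1(Y)$ for $\operatorname{Re}s<1$.

By (H2) and Section II B, the restriction $\hat u|_X$ continues across the line $\operatorname{Re}s=\kappa$. Its only possible singularity on that line is a simple pole at $\kappa$, with principal part $C_+\varphi/(\kappa-s)$.

The same holds when $Y$ is the circle. Let $\mathcal E$ be a bounded linear extension operator from $C(X)$ to $C(Y)$. Then

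$$\hat u-\mathcal E(\hat u|_X)=(1-L_s)^{-1}\big[\hat b-(1-L_s)\mathcal E(\hat u|_X)\big].$$

The bracket vanishes on $X$, and by (10) the inverse is analytic on such functions for $\operatorname{Re}s>p$. This continues $\hat u$. Its residue at $\kappa$ is fixed by $L_\kappa$, so it is the same multiple of $\varphi$ as on $X$.

Set $v(z)=y^{1-\kappa}u_0(\cdot,y)$ with $y=e^{-z}$ and $z\ge0$. By (18), $v'$ is bounded. The Laplace transform $\tilde v(t)$ differs from $\hat u(\kappa-t)$ by a function analytic for $\operatorname{Re}t<\kappa-p$. Hence the transform $t\tilde v(t)-v(0)$ of $v'$ continues analytically across the imaginary axis, with value $C_+\varphi-v(0)$ at $t=0$.

Ingham's Tauberian theorem [18] states that if a bounded Banach-valued function has such a continuation of its transform, then its improper integral converges to the value at $0$. Thus $v(z)\to C_+\varphi$. The side $y<0$ is identical, and so

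$$u_0=\varphi\Psi+o(|y|^{\kappa-1})\qquad\text{as }y\to0. \tag{19}$$

### C. The steady state with noise

Let $V$ be either $u_0$ or $\varphi\Psi$. Then $T_0V$ obeys the bound (18), and

$$(T_\sigma-T_0)V=\mathbb E\big[T_0V(x,y-\sigma\xi)-T_0V(x,y)\big].$$

For $|y|\ge2\sigma$ this is $O(\sigma|y|^{\kappa-2})$. For $|y|<2\sigma$ it is $O(|y|^{\kappa-1})$, by Lemma 1. In both cases it is $O(\sigma^{\kappa-p}|y|^{p-1})$.

Summing telescoping series gives

$$G_\sigma b-u_0=G_\sigma(T_\sigma-T_0)u_0,\qquad W_\sigma-\varphi\Psi=G_\sigma(T_\sigma-T_0)(\varphi\Psi).$$

By (13), both differences are $O(\sigma^{\kappa-p}|y|^{p-1})$. Put $r=G_\sigma b-W_\sigma$. With (19) we obtain, for every $\delta>0$,

$$|r|\le\delta|y|^{\kappa-1}+C_\delta+C\sigma^{\kappa-p}|y|^{p-1}.$$

Now $r=T_\sigma^Nr+\sum_{k<N}T_\sigma^kb$ for every $N$. Applying (13) and (15), and using $\sigma\le\ell$, we find

$$|r|\le C(\delta+N\theta^N)\,\ell^{\kappa-1}+C_{\delta,N}.$$

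Let $\ell\to0$, and then $\delta\to0$ and $N\to\infty$. This proves Proposition 1. ∎

### D. Sinks of any strength

Taking $Y=X$, we can include the whole 'out' phase with no restriction on $\eta$. Superstable orbits are allowed.

**Theorem 1.** *Let $h$ and $g$ be as in Section II B and satisfy (H1) and (H2). Let the reinjection density $b\ge0$ be continuous, supported in $|y|\le1$, and not identically zero on either side of $y=0$ over $A^i$. Then the steady state of the linear model has $y$-marginal density*

$$(1+o(1))\,\sigma^{\kappa-1}Q(y/\sigma)\qquad\text{as }\ell\to0\text{ with }\sigma>0,$$

*for a function $Q(u)\asymp(1+|u|)^{\kappa-1}$. The rate of crossing $y=0$ is asymptotic to a positive constant times $\sigma^\kappa$.*

*Proof.* Over $X$ the density is $G_\sigma b$, and $C_\pm>0$ by (17). The remaining mass consists of the forward images of $G_\sigma b$ restricted to $X\setminus h^{-1}X$, together with $b$ restricted to the complement of $X$ and its forward images.

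A density $u(y)$ on one such fibre becomes $\Pi^{-1}\mathbb E\,u((y-\sigma Z')/\Pi)$ after $n\ge1$ steps. Here $\Pi\ge C^{-1}e^{cn/2}$ by (8), and $Z'$ is a positive combination of $n$ noise variables, one with coefficient $1$. A bounded $u$ thus contributes $O(e^{-cn/2})$. If $|u|\le|y|^{\kappa-1}$, Lemma 1 bounds the contribution by $Cne^{-\kappa cn/2}\ell^{\kappa-1}$. Both bounds are summable.

Proposition 1 and (16) give $|G_\sigma b-W_\sigma|\le\delta|y|^{\kappa-1}+C_\delta$ for every $\delta>0$. We may therefore replace $G_\sigma b$ by $W_\sigma$, and discard $b$ outside $X$. The total variation of the error has $y$-marginal $o(\ell^{\kappa-1})$.

What remains is homogeneous of degree $\kappa-1$ in $(y,\sigma)$, and its marginal is $\asymp\ell^{\kappa-1}$. This defines $Q$. A crossing requires $|y|\le\sigma/\min g$, so the homogeneous part contributes a positive multiple of $\sigma^\kappa$ to the crossing rate, and the error contributes $o(\sigma^\kappa)$. ∎

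## IV. The nonlinear map with additive noise

We return to (3), where reinjection is produced by the map itself.

### A. Bounds that are uniform in the noise

Define

$$\|u\|_0=\sup\ell^{1-p}|u|,\qquad \|u\|_1=\sup\ell^{1-p}\big(|\partial_xu|+\ell\,|\partial_yu|\big).$$

The next estimate is of Lasota–Yorke type [19]. It needs special care in the layer $|y|=O(\sigma)$, where the metric of (H4) no longer applies.

**Lemma 3.** *Let $f_0$ satisfy (H4). There are a neighbourhood $\mathcal U$ of $f_0$ and constants $\sigma_0,C_*>0$ with the following property. For $f\in\mathcal U$, for $\zeta,\sigma\le\sigma_0$, and for every $C^1$ probability density $u$,*

$$\limsup_{k\to\infty}\big(\|P^ku\|_0+\|P^ku\|_1\big)\le C_*.$$

*Proof.* We have

$$P^nu(q)=\mathbb E\sum_{F(q')=q}\frac{u(q')}{|\det DF(q')|},$$

where $F$ is the composition of $n$ noisy steps. Since $|f_2(q')|\le C|y'|$, a backward step reduces $\ell$ by at most a bounded factor. Hence $\|Pu\|_0\le C\|u\|_0$.

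We choose the parameters in this order: first $n$ large, then $\delta_1$ small and $R$ large, and finally $\mathcal U$ and $\sigma_0$ small. Errors $o(1)$ refer to the choices made after $n$. Constants may depend on $n$ and on $\delta_1$ and $R$, except for $C_0$, which depends on none of them.

*The size of $P^nu$.* Let $|y|\le\delta_1$. A backward orbit using only near branches shadows a backward orbit of the map $h$ belonging to $f_0$. It ends at height

$$y'=(y-\sigma Z_n)/\Pi_n+o(\ell),$$

and its Jacobian is $(1+o(1))|(h^n)'|\Pi_n$. As $\ell(y')\ge\ell/C$, it follows that $\ell(y')^{p-1}\le2\,|(y-\sigma Z_n)/\Pi_n|^{p-1}$. By Lemma 1 and (7), these orbits contribute at most $C_0n\Theta_n\|u\|_0\ell^{p-1}$.

Fix $n$ so that $C_0n\Theta_n\le1/4$ and $\Theta_n\le1/4$. All other backward orbits, including those from $|y|\ge\delta_1$, end in a region $|y'|\ge\delta_2>0$. Therefore

$$\|P^nu\|_0\le\tfrac12\|u\|_0+C\sup_{|y|\ge\delta_2}|u|. \tag{20}$$

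*The gradient for $|y|\ge R\sigma$.* Along every backward orbit of length $n$ we have $\sigma=o(|y_k|)$. So $\ell(y_k)=(1+o(1))|y_k|$, and the noise changes each height by a factor $1+o(1)$. The orbit is $o(1)$-close to a noise-free backward orbit of $q$ under $f_0$, and it lies on the same side of $M_I$ whenever it is near $M_I$.

Form the sum (5) along the noisy orbits, with $\ell(y)$ in place of $|y|$. By the continuity of (6), it is at most $\Theta_n+o(1)\le1/2$. The derivatives of the Jacobians are bounded, so the chain rule gives

$$\ell^{1-p}\big(|\partial_xP^nu|+\ell|\partial_yP^nu|\big)\le\tfrac12\|u\|_1+C\|u\|_0.$$

*The gradient for $|y|<R\sigma$.* Here $\sigma>0$. Placing the derivative on the noise density gives, everywhere,

$$|\partial_yPu|\le C\sigma^{-1}\sup|u|\le C\sigma^{p-2}\|u\|_0. \tag{21}$$

Suppose now that $u=P\bar u$. Then (21) shows that $\ell^{2-p}|\partial_yP^nu|\le C\|\bar u\|_0$ in this layer.

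For the $x$-derivative, on near branches

$$\frac{\partial x'}{\partial x}=\frac{1+o(1)}{(h^n)'},\qquad \frac{\partial y'}{\partial x}=O(\ell).$$

The terms containing $\partial_xu$ are estimated as in the first step, now using the extra factor in (7). They give at most $\frac14\|u\|_1\ell^{p-1}$. By (21), the terms containing $\partial_yu$ give at most $C\|\bar u\|_0\ell^{p-1}$, and so do the derivatives of the Jacobians. Orbits using a far branch give $O(\|u\|_0+\|u\|_1)$, which is $o(1)(\|u\|_0+\|u\|_1)\ell^{p-1}$ because $\ell\le(R+1)\sigma$.

*Conclusion.* Put $u_k=P^ku$. Averaging over small squares shows that, for any $\delta>0$,

$$\sup_{|y|\ge\delta_2}u_k\le\delta\|u_k\|_1+C_\delta,$$

since $\int u_k=1$. With (20) and the gradient bounds, we obtain for $k\ge1$

$$\|u_{k+n}\|_1\le\tfrac12\|u_k\|_1+C_1\|u_{k-1}\|_0,\qquad \|u_{k+n}\|_0\le\tfrac12\|u_k\|_0+\frac{\|u_k\|_1}{8C_1}+C_2.$$

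Taking maxima over $k\le N$ shows that both sequences are bounded. Taking upper limits then gives $\limsup\|u_k\|_0\le4C_2$ and $\limsup\|u_k\|_1\le8C_1C_2$. ∎

### B. The natural measure

**Theorem 2.** *The maps satisfying (H3) and (H4) form an open subset of $\mathcal M$. Each of them has a neighbourhood $\mathcal U$ and a $\sigma_0>0$ such that the following hold for $f\in\mathcal U$ and $\zeta,\sigma\le\sigma_0$.*

*(a) There is a unique stationary probability density $\rho$. It is bounded below by a positive constant, satisfies $\|\rho\|_0+\|\rho\|_1\le C_*$, and depends continuously in $L^1$ on $(f,\zeta,\sigma)$.*

*(b) Without noise, $\rho\,dx\,dy$ is ergodic, and Lebesgue almost every orbit is equidistributed with respect to it. If (H1) also holds, the torus is an in–out intermittent attractor in the sense of [2,3].*

*Proof.* Let $f_0$ satisfy (H3) and (H4). Let $\mathcal K_\sigma$ be the set of probability densities, locally Lipschitz where $\ell>0$, with $\|u\|_0+\|u\|_1\le C_*$. All of them are dominated by $C_*|y|^{p-1}$. By the Arzelà–Ascoli theorem, the union of these sets is relatively compact, both in $L^1$ and for locally uniform convergence off $M_I$. Each $\mathcal K_\sigma$ is closed.

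By Lemma 3, the Cesàro averages of $P^ku$ accumulate on stationary densities in $\mathcal K_\sigma$, for every $C^1$ density $u$. Any stationary density can be approximated in $L^1$ by such a $u$. Since $P$ is an $L^1$ contraction, every stationary density lies in $\mathcal K_\sigma$.

For $f_0$ without noise, a stationary density is positive on some open set, and hence everywhere off $M_I$ by (H3). If there were two, the positive and negative parts of their difference would be stationary and mutually singular, contradicting this positivity. So there is just one, $\rho_0$.

The operator $P$ is strongly continuous on $L^1$ in the parameters. By compactness, all stationary densities therefore converge to $\rho_0$, locally uniformly off $M_I$, as $(f,\zeta,\sigma)\to(f_0,0,0)$. For nearby parameters they are thus bounded below outside a thin strip around $M_I$. They are also bounded below inside it, because points there have far preimages. Uniqueness follows as before, and continuity follows from uniqueness and compactness. This proves (a).

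Without noise, start from a $C^1$ density supported in a given open set. Its Cesàro averages converge to $\rho>0$ locally uniformly off $M_I$. So the images of the set cover the complement of $M_I$, and then also $M_I$ through the far preimages. Hence (H3) holds throughout $\mathcal U$.

Uniqueness implies ergodicity, and Birkhoff's theorem gives equidistribution. Almost every orbit is dense, so the torus is a minimal Milnor attractor. Under (H1), its intersection with $M_I$ properly contains the attractor $A^o$ of $h$. This is the definition of in–out intermittency. ∎

### C. The stationary density and the mean crossing time

Fix a small $\delta>0$. Let $\mathcal F$ be the stationary probability that $|y_n|<\delta$ and $y_ny_{n+1}<0$. As in [3], the mean crossing time is $M=1/\mathcal F$.

**Theorem 3.** *Let $f\in\mathcal M$ satisfy (H1), (H3) and (H4), and let $0\le\zeta\le\sigma$ with $\sigma$ small. Then*

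$$\rho(x,y)\asymp(|y|+\sigma)^{\kappa-1},\qquad M\asymp\sigma^{-\kappa}. \tag{22}$$

*If (H2) also holds, there are constants $C_\pm>0$, independent of the noise, such that*

$$\rho(x,y)=(1+o(1))\,\varphi(x)\,\mathbb E_x\Psi(y-\sigma Z) \tag{23}$$

*uniformly as $|y|+\sigma\to0$. Moreover $M\sim K^{-1}\sigma^{-\kappa}$ as $\sigma\to0$, where*

$$K=\int\!\!\int_{\mathbb R}\varphi(x)\,\mathbb E_x\Psi(u-Z)\ \mathrm{Prob}\big[u\,(g(x)u+\xi)<0\big]\,du\,dx\ \in(0,\infty). \tag{24}$$

*Proof.* For small $\ell$, split $\rho=P\rho$ into its near and far parts. Since $\zeta\le\sigma$, a noisy near preimage is

$$\Big(x'+O(\ell),\ \frac{y-\sigma\xi}{g(x')}+O(\ell^2)\Big),$$

with Jacobian $|h'(x')|g(x')(1+O(\ell))$. The function $\ell$ has comparable values at all these points. The bounds $\rho+|\partial_x\rho|\le C\ell^{p-1}$ and $|\partial_y\rho|\le C\ell^{p-2}$ of Theorem 2 then give

$$\rho-T_\sigma\rho=\rho_{\rm far}+O(\ell^p). \tag{25}$$

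The far part $\rho_{\rm far}$ is continuous and lies between positive constants. It converges uniformly as $\sigma\to0$, because $\rho$ does so away from $M_I$.

Let $\chi(y)$ be a continuous cutoff of small support that equals $1$ near $0$. Regard $u=\chi\rho$ as a function on $Y\times\mathbb R$, with $Y$ the circle, and put $b_\sigma=u-T_\sigma u$. This is supported in $|y|\le1$. By (25) and the convergence of $\rho$ away from $M_I$, the functions $b_\sigma$ are uniformly bounded and converge uniformly to a continuous $b_0$. Also $b_\sigma\ge0$ on a fixed strip $|y|\le\delta_1$, which we take so thin that $\chi=1$ for $|y|\le\gamma\delta_1$.

By (13), $T_\sigma^nu\to0$, so $u=G_\sigma b_\sigma$. The upper bound on $\rho$ is now (16).

For the lower bound, take $v=aW^*_\sigma-u$ with $a>0$ small. Then $v\le T_\sigma v$ for $|y|\le\delta_1$. Since $\rho$ is bounded below, $v\le0$ for $\delta_1<|y|\le\gamma\delta_1$. Lemma 2 gives $\rho\ge aW_\sigma^*$ on the strip. Outside the strip, $\rho$ lies between positive constants.

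Under (H2), replacing $b_\sigma$ by $b_0$ changes $G_\sigma b_\sigma$ by $o(\ell^{\kappa-1})$, by (16). Proposition 1 then gives (23), with $C_\pm$ given by (17) for $b=b_0$. These constants are positive by the lower bound at $\sigma=0$.

Finally, a crossing requires $|y|\le C\sigma$. Substituting $y=\sigma u$ gives

$$\mathcal F=\sigma^\kappa\int\!\!\int_{|u|\le C}\sigma^{1-\kappa}\rho(x,\sigma u)\ \mathrm{Prob}\big[u\,\big(\sigma^{-1}f_2(x,\sigma u)+\xi\big)<0\big]\,du\,dx.$$

For $u\ne0$ the probability converges to the one in (24). That limit is positive for small $u$ of at least one sign. The claims about $M$ follow from (22), (23) and dominated convergence. ∎

## V. Examples and scalings

### A. A family of maps

We now show that the hypotheses can be met. Let $J=[-\frac14,\frac14]$. Let $h$ be a smooth circle covering of degree $d\ge100$ with $h(0)=0$ and $h'\ge\frac12$. Suppose that it is injective on $J$ and has constant slope $D$ outside $J$, so that $D=2(d-|h(J)|)$.

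Let $g$ be smooth, with $g=10^8$ on $J$ and $Dg>1$ everywhere. Suppose that for every $x$

$$\frac1D\sum_{h(x')=x,\ x'\notin J}g(x')^{-1/4}\le\frac34. \tag{26}$$

Take $\delta$ small and then an odd integer $m$ large. Using the lift of $h$ that fixes $0$, define

$$f_1=(1-\chi_1(y))\,h(x)+\chi_1(y)\,d\,x,\qquad f_2=y\,g(x)^{1-\chi_2(y)}\,m^{\chi_2(y)}. \tag{27}$$

The functions $\chi_j$ are smooth, even and non-decreasing in $|y|$. We take $\chi_1=0$ for $|y|\le\delta$ and $\chi_1=1$ for $|y|\ge2\delta$. We take $\chi_2=0$ near $0$ and $\chi_2=1$ for $|y|\ge1/(4m)$.

**Proposition 2.** *The map (27) lies in $\mathcal M$ and satisfies (H3), and (H4) with $p=1/4$.*

*Proof.* At each point $Df$ is triangular. For $|y|\le1/(2m)$ we have $f_1=h$, $f_2/y\ge g$ and $y\partial_yf_2/f_2\ge1$, so $\det Df\ge h'g>1$. Elsewhere $f_2=my$ and $\det Df\ge m/2$. Thus $f\in\mathcal M$, and $f$ expands area.

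Since $\Theta_n$ is submultiplicative, it is enough to prove $\Theta_1<1$ in an equivalent metric $\max(|v_1|,\alpha|v_2|/|y|)$. Fix $\alpha$ so that $2\alpha\max|g'/g|\le0.01$.

On branches with $|y'|\le1/(2m)$ we then have $\Delta_1\le1.01\max(1,1/h')$. The remaining factor in (5) is at most $g^{-1/4}/h'$. At most one such preimage lies over $J$. By (26), these branches contribute at most $1.01\,(0.75+0.04)<0.8$.

The other preimages lie at heights $y'=(y+j)/m$, with $d$ of them at each height. For large $m$, the sum of $\Delta_1/\partial_xf_1$ at one height is at most $6d$ if $|y'|<2\delta$, and at most $1/d$ otherwise. Their total contribution is bounded by a Riemann sum. As $m\to\infty$ it is at most

$$2^{-3/4}\Big(\frac1d\int_{|t|\le1/2}|t|^{-3/4}dt+6d\int_{|t|\le2\delta}|t|^{-3/4}dt\Big)+o(1)=\frac4d+O(d\,\delta^{1/4})+o(1).$$

For small $\delta$ and large $m$ this is below $0.1$, which proves (H4).

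For (H3), lift a disc to the plane. The areas of its iterates tend to infinity, so some iterate meets the circle $x=0$ or the circle $y=1/2$. The first circle is invariant and $f$ expands it, so in either case some iterate meets the second. That circle is also invariant, and $f(x,y)=(dx,my)$ for $|y|\ge2\delta$. The iterates of a small rectangle centred on it eventually contain the band $|y|\ge1/4$, which maps onto the torus. ∎

### B. Lack of fit to the drift-diffusion exponent

Take $h$ odd and convex on $[0,\frac14]$, with $h(\frac14)<\frac14$. Then $J$ lies in the basin of the sink at $0$, and we may take $X$ to be the closure of its complement. The set $h^{-1}X$ consists of $d$ disjoint intervals on which the slope is $D$. Hence $A^i$ is an expanding Cantor set carrying a full shift.

Fix a rational $w\in(0,1/9]$ and take $d$ large with $wd$ an integer. Put $g=w^2$ on $wd$ consecutive intervals away from $J$, and $g=1$ on the others. Interpolate so that $g\ge w^2$ everywhere, with $g<1$ only on the chosen intervals and their adjacent gaps.

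The left side of (26) is at most $(d+(wd+1)w^{-1/2})/D$, which tends to $(1+\sqrt w)/2\le2/3$ as $d\to\infty$. So Proposition 2 applies. The constant function is an eigenfunction of $L_s$ on $X$, and

$$e^{\Lambda(s)}=\frac dD\,\big(1-w+w^{1-2s}\big).$$

Thus $\Lambda(1)>0$ and (H1) holds. Conditions (H1), (H3) and (H4) are all open, so **Theorems 2 and 3 apply on a non-empty open subset of $\mathcal M$**. Condition (H2) holds on a residual subset of it, since it suffices that two periodic sums have irrational ratio.

From (11),

$$\epsilon=\ln(D/d),\qquad \lambda=2w\ln w<0,\qquad \beta^2=4w(1-w)\ln^2w.$$

As $d\to\infty$ we have $\epsilon\to\ln2$ and

$$\kappa\to\frac12+\frac{\ln(1+w)}{2\ln(1/w)}.$$

Now let $w\to0$. Then $\kappa\to1/2$, whereas $\lambda,\beta\to0$, so (1) gives $|\mu|\to\infty$. All these quantities vary continuously with the map.

**Corollary 1.** *For every $N$ there is a non-empty open set of in–out intermittent maps in $\mathcal M$, with $\lambda<0$, on which $M\asymp\sigma^{-\kappa}$ with $|\kappa-\frac12|<1/N$, while the exponent of [3] satisfies $|\mu|>N$.*

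For these maps the drift-diffusion model predicts a noise-free density that vanishes to high order at $M_I$. The true density diverges there.

### C. Noise on the tangential variable

Now take $h(x)=x+x^3$ near $0$, with $h'>1$ elsewhere. Take $g\ge\frac14$, with equality for $|x|\ge0.26$. The left side of (26) is at most $\sqrt2\,d/D<3/4$, so Proposition 2 gives a map $f_0$ satisfying (H3) and (H4).

Let $f_\tau=f_0-(\tau\psi(x),0)$, where $\psi$ is smooth and periodic with $\psi(x)=x$ near $0$. For small $\tau>0$ the origin is a sink of the restricted map. Its immediate basin is $|x|<\sqrt\tau$, and the slope exceeds $1$ outside this interval. Also $L_11\ge4(0.48D-1)/D>1$ everywhere, so $\Lambda(1)>0$. Thus (H1) holds, and $f_\tau$ is in–out intermittent.

Uniform tangential noise on $[-\zeta,\zeta]$ can carry orbits out of the immediate basin once

$$\zeta>\max_{x\ge0}(\tau x-x^3)=2(\tau/3)^{3/2}.$$

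This is of the same order as the threshold proposed in [3]. It tends to zero with $\tau$, whereas the neighbourhood and the noise range in Theorem 2 are fixed.

The mean laminar length is the stationary probability of $|y|<\delta$, divided by the probability of entering this strip in one step. For small fixed $\delta$ the denominator is positive, because far preimages exist. Both probabilities are continuous in $(f,\zeta,\sigma)$ by Theorem 2. We conclude the following.

**Corollary 2.** *For $f_\tau$ with $\sigma=0$, the stationary density and the mean laminar length are continuous in $\zeta$ across the threshold. As $\tau\to0$, the density changes by $o(1)$ in $L^1$, and the mean laminar length by a factor $1+o(1)$, over the whole range $0\le\zeta\le\tau^{1/4}$.*

This range extends far beyond both the threshold and the width of the immediate basin. Destruction of the basin therefore does not by itself cause the sudden drop in laminar length seen in the simulations of [3].

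## VI. Discussion

We have obtained the stationary density and the mean crossing time of in–out intermittency without a diffusion approximation, and without assuming a natural measure or a form of reinjection. The picture in [3] of a plateau joined to a power law is confirmed for an open set of smooth maps. The exponent is given by (4) rather than (1), the crossover by (23), and the prefactor of the crossing time by (24). The quadratic approximation (11) can be accurate when $\kappa$ is small, but Corollary 1 shows that there is no general bound on its relative error.

The results have definite limits. Theorems 2 and 3 concern local diffeomorphisms of the torus, and (H4) restricts the contraction of the sink. Some such restriction is necessary for a pointwise law like (23). If $|\eta|\ge\kappa c$, the equation $L_\kappa\varphi=\varphi$ has no positive continuous solution on the circle, as one sees by iterating it at a point of $A^o$.

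For stronger sinks, and for maps with folds such as the planar example of [3], we have only the linearised result of Theorem 1, with prescribed reinjection and under (H1) and (H2). We do not prove that the planar example has a natural measure. The distribution of laminar lengths under noise also remains to be determined.

## References

1. N. Platt, E. A. Spiegel and C. Tresser, Phys. Rev. Lett. **70**, 279 (1993).
2. P. Ashwin, E. Covas and R. Tavakol, Nonlinearity **12**, 563 (1999).
3. P. Ashwin, E. Covas and R. Tavakol, Phys. Rev. E **64**, 066204 (2001); arXiv:nlin/0105033.
4. S. C. Venkataramani, T. M. Antonsen, E. Ott and J. C. Sommerer, Physica D **96**, 66 (1996).
5. P. Ashwin and E. Stone, Phys. Rev. E **56**, 1635 (1997).
6. H. Nakao, Phys. Rev. E **58**, 1591 (1998).
7. H. Kesten, Acta Math. **131**, 207 (1973); C. M. Goldie, Ann. Appl. Probab. **1**, 126 (1991).
8. A. S. Pikovsky and P. Grassberger, J. Phys. A **24**, 4587 (1991).
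9. G. Keller, arXiv:1209.2287 and arXiv:1510.00619.
10. C. P. Walkden and T. Withers, arXiv:1709.02451.
11. P. H. Baxendale and D. W. Stroock, Probab. Theory Relat. Fields **80**, 169 (1988).
12. L. Koralov and C. Liu, arXiv:2602.07157.
13. J. F. Alves, C. Bonatti and M. Viana, Invent. Math. **140**, 351 (2000).
14. J. F. Alves and H. Vilarinho, arXiv:1002.4992; A. Castro and P. Varandas, arXiv:1205.5358.
15. D. Ruelle, Commun. Math. Phys. **125**, 239 (1989); W. Parry and M. Pollicott, Astérisque **187–188** (1990), Chaps. 2 and 4.
16. N. Enriquez, C. Sabot and O. Zindy, Probab. Theory Relat. Fields **144**, 581 (2009).
17. S. P. Lalley, Acta Math. **163**, 1 (1989).
18. W. Arendt, C. J. K. Batty, M. Hieber and F. Neubrander, *Vector-valued Laplace Transforms and Cauchy Problems* (Birkhäuser, 2001), Sec. 4.4.
19. A. Lasota and J. A. Yorke, Trans. Amer. Math. Soc. **186**, 481 (1973). For averaged expansion criteria like (H4), see V. M. Gundlach and Y. Latushkin, Ergodic Theory Dynam. Systems **23**, 175 (2003).
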